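\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{MainTheorem}{Theorem}
\newtheorem{MainCorollary}{Corollary}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\F{\mathbb{F}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\kk{\Bbbk}
\def\eps{\varepsilon}
\def\veta{\boldsymbol{\eta}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rk}{rk}

\title[Howe duality in characteristic two]{Howe duality over finite fields
of characteristic two, and the Gurevich--Howe conjectures in cross characteristic}
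\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We decompose the oscillator representation of $\Sp(V)\times \Or(W)$ over a
finite field of characteristic $2$, for all $V$ and $W$, in terms of Lusztig's
parameters. This removes the restriction on the characteristic from the
decomposition theorems of Pan, Ma--Qiu--Zou and Kriz. We also prove the
Gurevich--Howe rank and exhaustion conjectures for $\Sp_{2N}(\F_q)$, for every
prime power $q$ and for coefficients of every characteristic not dividing $q$,
with the single exception of $\Sp_6(\F_2)$, where they fail. As a consequence,
the decomposition matrix of an orthogonal group in fewer than $N$ variables is a
submatrix of that of $\Sp_{2N}(\F_q)$, outside this exception.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our aim is to extend finite field Howe duality for symplectic and orthogonal
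groups to ground fields of characteristic $2$, and to extend its main
application, the classification of representations of low rank, to modular
coefficients.

Over $\F_q$ with $q$ odd, the problem of decomposing the oscillator
representation under a dual pair goes back to Howe \cite{H1}. Adams and Moy
\cite{AM} treated unipotent cuspidal representations. Aubert, Michel and
Rouquier \cite{AMR} conjectured a formula for the unipotent part. Pan
\cite{P1,P2} proved it and determined all the pairs that occur, and Ma, Qiu and
Zou \cite{MQZ} described the correspondence on Harish-Chandra series,
multiplicities included, by means of Hecke algebras. Gurevich and Howe
\cite{GH1,GH2} extracted a one-to-one \emph{eta correspondence} in the stable
range. Kriz \cite{K1,K2,K3} expressed the whole decomposition through this
correspondence and a companion \emph{zeta correspondence}. All of this work on
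symplectic-orthogonal pairs, like the recent survey \cite{Au}, assumes that $q$
is odd.

Less is known for even $q$. Versions of the Weil representation are constructed
in \cite{GHa,NRS}, and Tiep \cite{T} used dual pairs in characteristic $2$ to
study small representations. The case $\dim W=2$ is accounted for by the Weil
characters of Guralnick and Tiep \cite{GT} and by the work of Imai and Tsushima
\cite{IT} on $(\Sp_{2N},\Or_2^-)$. We know of no earlier decomposition for
general $V$ and $W$.

To state ours, let $q$ be even, let $V$ be symplectic of dimension $2N$, and let
$W$ be a non-degenerate quadratic space, necessarily of even dimension $2m$.
The Schr\"odinger model gives a complex representation $\omega[V,W]$ of
$\Sp(V)\times\Or(W)$ of dimension $q^{2Nm}$. The irreducible representations of
the two groups are written $\pi(\varphi;\delta+1;\lambda,\mu)$ and
$\rho(\varphi;\delta;\lambda,\mu)$, with $\delta$ even. Here $\varphi$ is the
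part of Lusztig's parameter belonging to eigenvalues other than $1$. The
remaining entries, a defect and two partitions, form a symbol.

\begin{MainTheorem}\label{A}
Let $q$ be a power of $2$. For all $V$ and $W$, the representation
$\omega[V,W]$ is multiplicity free. Its irreducible summands are the
representations of $\Sp(V)\times\Or(W)$ of the form
\[
\pi(\varphi;\delta+1;\lambda',\mu')\otimes\rho(\varphi;\delta;\lambda,\mu)
\]
such that $\lambda'/\lambda$ and $\mu/\mu'$ are horizontal strips. They can be
grouped according to an explicit eta correspondence, or according to an
explicit zeta correspondence, with no condition on the dimensions of $V$ and $W$.
\end{MainTheorem}

\noindent The precise version is Theorem \ref{Main}.

\medskip
\noindent{\bf Remark:} The combinatorial rule has the shape found for odd $q$ in
\cite{AMR,P1,MQZ,K3}. We neither use nor reprove those results. Together with
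them, Theorem \ref{A} gives the decomposition over every finite field. No sign
is left undetermined: we distinguish the two extensions of a character from
$\SO(W)$ to $\Or(W)$ by their values on a reflection.

\medskip
Now let $q$ be any power of a prime $p$, and let $\kk$ be an algebraically
closed field of characteristic different from $p$. The characters of the Siegel
unipotent subgroup of $\Sp(V)$ are indexed by quadratic forms in $N$ variables.
The \emph{$U$-rank} $\rk_U$ of a $\kk\Sp(V)$-module is the largest rank of a
form occurring in it. The \emph{tensor rank} $\rk_\otimes$ of an irreducible
module is the least $\dim W$ for which it is a composition factor of
$\omega[V,W]$, taken with coefficients in $\kk$. For $q$ odd and $\kk=\C$,
Gurevich and Howe conjectured that the two ranks agree when $\rk_U<N$, and that
the eta correspondence exhausts these representations
\cite[Conjectures 0.3.8 and 0.4.12]{GH2}.

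\begin{MainTheorem}\label{B}
Let $q$ and $\kk$ be as above, and suppose $(N,q)\neq(3,2)$.
\begin{enumerate}
\item Every irreducible $\kk\Sp_{2N}(\F_q)$-module $\pi$ satisfies
$\rk_U(\pi)=\min(N,\rk_\otimes(\pi))$.
\item Let $0\le r<N$. If $W$ is a non-degenerate quadratic space of dimension
$r$ and $\rho$ is an irreducible $\kk\Or(W)$-module, then
$\Hom_{\Or(W)}(\rho,\omega[V,W])$ has exactly one composition factor
$\eta(\rho)$ of $U$-rank $r$. The map $(W,\rho)\mapsto\eta(\rho)$ is a
bijection from the isomorphism classes of such pairs to those of irreducible
modules of $U$-rank $r$.
\end{enumerate}
Both statements fail for $\Sp_6(\F_2)$ and $\kk=\C$.
\end{MainTheorem}

In particular, for even $q$ no irreducible module has odd $U$-rank less than $N$.

\begin{MainCorollary}\label{Cor}
Let $\ell\neq p$ be a prime, $\dim W<N$ and $(N,q)\neq(3,2)$. If $\rho$ is an
ordinary and $\varrho$ an $\ell$-modular irreducible representation of
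$\Or(W)$, then the decomposition numbers satisfy
\[
d_{\eta(\rho),\eta(\varrho)}=d_{\rho,\varrho}.
\]
All other composition factors of $\eta(\rho)$ modulo $\ell$ have $U$-rank less
than $\dim W$.
\end{MainCorollary}

\noindent{\bf Remark:} For $q$ odd and $\kk=\C$, Theorem \ref{B} is given by
\cite{GH1} and \cite[Theorem 2 and Corollary 1]{K3}. The argument in
\cite[\S5.2]{K3} invokes the bound that induction from $\GL_k\times\Sp_{2N}$
raises the $U$-rank by at most $k$. This does not hold for all representations
(for $k=1$, the trivial representation induces to one of $U$-rank $2$), and our
proof is independent of it. For modular coefficients, the closest earlier
results we know are the characterizations of Weil modules in \cite{GMST,GT},
which concern $r=1$ for odd $q$ and $r=2$ for even $q$. Relations between rank,
level and degree of complex characters are proved in \cite{GLT}.

\medskip
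To prove Theorem \ref{A}, we fix $W$ and let $N$ grow. The branching rules and
the growth of the dimension of the stable eta lift attach a label to each
representation of $\Or(W)$. We show that this label is Lusztig's, and then
descend to small $N$ by a recursion. Theorem \ref{B} uses no classification of
characters. It rests on a connectivity argument for Lagrangians equipped with
quadratic forms.

Section \ref{SecBack} constructs $\omega[V,W]$ and recalls Lusztig's
classification. Section \ref{SecStat} states the decomposition in full, and
Section \ref{SecProof} proves it. Section \ref{SecRank} proves Theorem \ref{B}
and Corollary \ref{Cor}. The appendix compares our notation with that used for
odd $q$.

\section{Background}\label{SecBack}

Fix a non-trivial additive character $\psi$ of $\F_q$ and a symplectic basis
$y_1,\dots,y_N,y_1^*,\dots,y_N^*$ of $V$. Put
$X_k=\operatorname{span}(y_1,\dots,y_k)$, and let $V[-k]$ be spanned by the
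$y_i,y_i^*$ with $i>k$. Let $m_a$, for $a\in\GL(X_N)$, denote the elements of the
standard Levi subgroup of the stabilizer $P$ of $X_N$. Let $s_i$ exchange $y_i$
and $y_i^*$ up to sign and fix the other basis vectors. Then $P$ and the $s_i$
generate $\Sp(V)$. For orthogonal $y,y'\in V$ and $c\in\F_q$, put
\[
t_{y,c}(v)=v+c\langle y,v\rangle y,\qquad
u_{y,y',c}=t_{y+y',c}\,t_{y,-c}\,t_{y',-c}.
\]

A quadratic form $\beta$ has polar form
$B_\beta(y,y')=\beta(y+y')-\beta(y)-\beta(y')$. We call $\beta$
\emph{non-degenerate} if $B_\beta$ is. The \emph{radical} of $\beta$ consists of
the zeros of $\beta$ in the radical of $B_\beta$, and its codimension is the
\emph{rank} of $\beta$. The form induced modulo the radical is non-degenerate
unless $q$ is even and the rank is odd.

For isotropic $Y\subseteq V$, the $t_{y,c}$ with $y\in Y$ generate an abelian
group $U_Y$, isomorphic to the group of symmetric matrices of size $\dim Y$. Its
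characters correspond to the quadratic forms $\beta$ on $Y$, by
\[
t_{y,c}\mapsto\psi(c\beta(y)),\qquad u_{y,y',c}\mapsto\psi(cB_\beta(y,y')).
\]
Let $\mathcal N_Y$ be the unipotent radical of the stabilizer of $Y$. For
$Y=X_k$ it is generated by $U_Y$, the $u_{y,y',c}$ with $y\in Y$ and
$y'\in X_N$, and the $m_a$ with $a$ trivial on $Y$ and on $X_N/Y$.

Throughout, $(W,Q)$ is a non-degenerate quadratic space with polar form $B$. We
write $W[-k]=L^\perp/L$, where $L$ is totally singular of dimension $k$. For
even $q$ we put $\eps(W)=1$ if $W$ is split and $\eps(W)=-1$ otherwise. Thus
$\sum_w\psi(Q(w))=\eps(W)q^m$, where $\dim W=2m$.

\subsection{The oscillator representation}

Let $\chi$ be the quadratic character of $\F_q^\times$ if $q$ is odd, and the
trivial character if $q$ is even. Write $x\in\Hom(X_N,W)$ as $(x_1,\dots,x_N)$,
with $x_i=x(y_i)$. The representation $\omega[V,W]$ is defined on functions of
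$x$ by
\begin{equation}\label{model}
\begin{aligned}
hf(x)&=f(h^{-1}x) &&(h\in\Or(W)),\\
t_{y,c}f(x)&=\psi\big(cQ(x(y))\big)f(x) &&(y\in X_N),\\
m_af(x)&=\chi(\det a)^{\dim W}f(xa),\\
s_if(x)&=\kappa\sum_{w\in W}\psi(B(x_i,w))f(x_1,\dots,x_{i-1},w,x_{i+1},\dots,x_N).
\end{aligned}
\end{equation}
For odd $q$, with suitable signs in $s_i$ and with $\kappa^{-1}$ a Gauss sum,
this is the usual Schr\"odinger model, twisted by a character of $\Or(W)$ so
that $\Or(W)$ acts by permutations. For even $q$ we take
$\kappa=\eps(W)q^{-m}$. We claim no novelty for the existence of this
representation (compare \cite{NRS,T}), but include a proof.

\begin{proposition}
For even $q$, the formulas \eqref{model} define a representation of
$\Sp(V)\times\Or(W)$.
\end{proposition}

\begin{proof}
The operators $h$ commute with the others, so only $\Sp(V)$ is at issue. If
$W=L\oplus L^*$ is split, take the permutation representation of $\Sp(V)$ on
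functions of $z\in\Hom(V,L)$. Fourier transformation in the variables
$z(y_i^*)$ turns it into \eqref{model}.

In general $W\oplus W$ is split, and its operators are the tensor squares of
those of $W$. Hence the pairs $(g,T)$ with $T\otimes T=\omega[V,W\oplus W](g)$
form a central extension of $\Sp(V)$ by $\{\pm1\}$. The formulas split it over
$P$, which has odd index, so it splits by Gasch\"utz's theorem.

Suppose $N\ge3$. Then $P$ has no character of order $2$, since $\GL_N(\F_q)$
has none and fixes no non-zero quadratic form. So a splitting agrees with
\eqref{model} on $P$, and up to sign on $s_i$. Put $t=t_{y_i,1}$. The relation
$s_its_i=ts_it$ holds in $\Sp(V)$. It also holds for the operators
\eqref{model}, as both sides have kernel $\kappa\psi(Q(x_i+x_i'))$ in the $i$th
variable. Therefore the sign is $+$. For $N<3$, restrict from $N=3$.
\end{proof}

For every $q$ the matrices \eqref{model} have entries in
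$\Z[1/p,e^{2\pi i/p}]$, so $\omega[V,W]$ is defined over $\kk$.
\emph{From here to the end of Section \ref{SecProof}, $q$ is even and the
coefficients are complex.}

\subsection{The semisimple and unipotent data}

Let $\tau$ range over the irreducible cuspidal representations of the groups
$\GL_d(\F_q)$, $d=d(\tau)$, other than the trivial representation of $\GL_1$.
Put $w_\tau=d/2$ if $\tau$ is self-dual (then $d$ is even), and $w_\tau=d$
otherwise. Put $q_\tau=q^{w_\tau}$.

Let $\varphi$ be a finitely supported function from the pairs
$\{\tau,\tau^\vee\}$ to partitions. It records the eigenvalues other than $1$ of
a semisimple element of the dual group, together with a unipotent character of
the corresponding part of its centralizer. That part is a product of groups
$\mathrm U_{|\varphi(\tau)|}(q_\tau)$ for self-dual $\tau$ and
$\GL_{|\varphi(\tau)|}(q_\tau)$ for the other pairs. Put
\[
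|\varphi|=\sum_{\{\tau,\tau^\vee\}}w_\tau|\varphi(\tau)|,\qquad
\eps(\varphi)=\prod_{\tau\cong\tau^\vee}(-1)^{|\varphi(\tau)|}.
\]
Let $D(\varphi)$ be the degree of the unipotent character divided by the odd
part of the order of this product of groups. We shall only need that
\begin{equation}\label{val}
D(\varphi)=(\text{a $2$-adic unit})\cdot\prod_{\{\tau,\tau^\vee\}}
q_\tau^{\,n(\varphi(\tau))},\qquad n(\nu)=\sum_i(i-1)\nu_i.
\end{equation}

A \emph{symbol} is a triple $(\delta;\lambda,\mu)$ consisting of an integer, the
defect, and two partitions. Choose $a,b$ with $a-b=\delta$ which are at least
the lengths of $\lambda,\mu$ respectively. The \emph{rows} of the symbol are
$S=\{\lambda_i+a-i\}_{1\le i\le a}$ and $T=\{\mu_i+b-i\}_{1\le i\le b}$. The
following number does not depend on the choice:
\begin{equation}\label{deg}
D(\delta;\lambda,\mu)=
\frac{\prod_{s<s'\in S}(q^{s'}-q^s)\prod_{t<t'\in T}(q^{t'}-q^t)
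\prod_{s\in S,\,t\in T}(q^s+q^t)}
{2^{\lfloor(a+b-1)/2\rfloor}\,
q^{\binom{a+b-2}{2}+\binom{a+b-4}{2}+\cdots}
\prod_{s\in S\sqcup T}\prod_{j=1}^s(q^{2j}-1)}.
\end{equation}

A \emph{label} is a tuple $\Lambda=(\varphi;\delta;\lambda,\mu)$. It is even or
odd according to the parity of $\delta$. We put
\[
\rk\Lambda=|\varphi|+|\lambda|+|\mu|+\lfloor\delta^2/4\rfloor,\quad
D(\Lambda)=D(\varphi)D(\delta;\lambda,\mu),\quad
\Lambda^t=(\varphi;-\delta;\mu,\lambda),
\]
and call $[\Lambda]=\{\Lambda,\Lambda^t\}$ the \emph{class} of $\Lambda$. An even
label has the \emph{sign} $\eps(\varphi)(-1)^{\delta/2}$, and for such a label we put
\[
c(\Lambda)=q^{\rk\Lambda-(a+b)/2}\Big(\sum_{t\in T}q^t-\sum_{s\in S}q^s\Big).
\]
By uniqueness of expansions in base $q$, we have $c(\Lambda)=0$ only if
$\Lambda=\Lambda^t$.

Write $\nu\prec\lambda$ if $\lambda/\nu$ is a horizontal strip, that is,
$\lambda_1\ge\nu_1\ge\lambda_2\ge\nu_2\ge\cdots$. Let $R_k\Lambda$ be the formal
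sum of the labels $(\varphi;\delta;\lambda^-,\mu^-)$ of rank $\rk\Lambda-k$ with
$\lambda^-\prec\lambda$ and $\mu^-\prec\mu$. Let $R_\tau\Lambda$ be the sum of
the labels obtained by removing from $\varphi(\tau)$ a domino if $\tau$ is
self-dual, and a box otherwise.

\subsection{The classification and the extension data}

Given a representation of $\Sp(V)$ or $\Or(W)$, take its invariants under the
unipotent radical of the stabilizer of a $k$-dimensional isotropic, respectively
totally singular, subspace. Define $R_k$ by then taking $\GL_k$-invariants.
Define $R_\tau$, with $k=d(\tau)$, by taking the multiplicity space of $\tau$.
The results are representations of $\Sp(V[-k])$ or $\Or(W[-k])$, and are zero if
there is no such subspace. These operators commute on Grothendieck groups, by
transitivity and the commutativity of parabolic induction for general linear
groups.

Let $\SO(W)$ be the group of rational points of the identity component, and let
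$\operatorname{sgn}$ be the character of $\Or(W)$ with kernel $\SO(W)$. We use
Lusztig's classification \cite{Lu} in the following form.
\begin{enumerate}
\item[(L1)] The irreducible representations $\pi(\Lambda)=\pi(\Lambda^t)$ of
$\Sp(V)$ are indexed by the classes of odd labels of rank $N$, and
$\dim\pi(\Lambda)=D(\Lambda)\prod_{j=1}^N(q^{2j}-1)$.
\item[(L2)] The restriction of $\rho\in\Irr\Or(W)$ to $\SO(W)$ determines a class
$[\Lambda]$ of even labels of rank $m$ and sign $\eps(W)$, its \emph{Lusztig
class}. Each such class belongs to two representations
$\rho,\rho\otimes\operatorname{sgn}$ if $\Lambda\ne\Lambda^t$, and to one
otherwise. We have $\dim\rho/|\Or(W)|=D(\Lambda)/(2q^{m(m-1)})$.
\item[(L3)] We have $R_k\pi(\Lambda)=\pi(R_k\Lambda)$ and
$R_\tau\pi(\Lambda)=\pi(R_\tau\Lambda)$. If $\rho$ has Lusztig class $[\Lambda]$,
then the Lusztig classes of the constituents of $R_1\rho$ and $R_\tau\rho$,
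counted with multiplicity, are the classes of the terms of $R_1\Lambda$ and
$R_\tau\Lambda$ respectively.
\end{enumerate}

We indicate how this form is read off from the standard one
\cite[Chapters 3 and 4]{GM}. Since $q$ is even, centralizers of semisimple
elements in the dual groups are Levi subgroups. The Jordan decomposition is
therefore given by Lusztig induction, up to a sign and a linear character
\cite[Theorem 13.25]{DM}, and by transitivity it commutes with Harish-Chandra
induction. For unipotent characters, the Howlett--Lehrer comparison theorem
reduces (L3) to the branching rules of the Weyl groups of types $A$, $B$ and
$D$. Finally, for $W\neq0$ one passes to $\Or(W)$ by Clifford theory. If
$\Lambda\ne\Lambda^t$, the class gives one character of $\SO(W)$, fixed by
$\Or(W)$. If $\Lambda=\Lambda^t$, it gives two characters exchanged by $\Or(W)$.
The latter case includes the symbol $(0;\emptyset,\emptyset)$, for which two
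semisimple classes are exchanged and \eqref{deg} equals $2$.

The elements $h\in\Or(W)$ with $h-1$ of rank one are the \emph{reflections}
$w\mapsto w+B(w,v)v/Q(v)$. For $W\ne0$ they form one conjugacy class, lying
outside $\SO(W)$. Propositions \ref{Stable} and \ref{Compare} will show that if
$\Lambda\neq\Lambda^t$, the two representations of Lusztig class $[\Lambda]$ have
non-zero, hence opposite, traces on a reflection. Their proofs do not use the
following notation.

\begin{definition}\label{Ext}
For an even label $\Lambda$, let $\rho(\Lambda)$ be the irreducible
representation of Lusztig class $[\Lambda]$ which, if $\Lambda\neq\Lambda^t$, has
trace on a reflection of the same sign as $c(\Lambda)$.
\end{definition}

\section{The general statements}\label{SecStat}

We now define the two correspondences and their coefficients. We write
$(L,\lambda)$ for the partition with first part $L$ followed by the parts of
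$\lambda$. The first part of the empty partition is $0$.

\subsection{The eta correspondence}

Let $\rho=\rho(\Lambda)\in\Irr\Or(W[-k])$, with
$\Lambda=(\varphi;\delta;\lambda,\mu)$, and put $L=N-\rk\Lambda-\delta/2$. If
$L\ge\lambda_1$, then
\[
\Lambda^{[N]}=(\varphi;\delta+1;(L,\lambda),\mu)
\]
is an odd label of rank $N$, and we put $\eta^V(\rho)=\pi(\Lambda^{[N]})$.
Otherwise $\eta^V(\rho)=0$. Let $\mathcal A_k(\rho)$ be the sum of the
representations $\rho(\varphi;\delta;\lambda^+,\mu^+)$ of $\Or(W)$ with
$\lambda\prec\lambda^+$, $\mu\prec\mu^+$ and $\lambda_1^+\le L$.

\subsection{The zeta correspondence}

Let $\pi\in\Irr\Sp(V[-k])$. Exactly one of its two labels
$\Lambda=(\varphi;\delta+1;\lambda,\mu)$ satisfies
$\eps(\varphi)(-1)^{\delta/2}=\eps(W)$, because transposition replaces $\delta$
by $-\delta-2$. For this label put $L'=m-\rk\Lambda+\delta/2$. Define
\[
\zeta^W(\pi)=\rho(\varphi;\delta;\lambda,(L',\mu))
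\]
if $L'\ge\mu_1$, and $\zeta^W(\pi)=0$ otherwise. Let $\mathcal B_k(\pi)$ be the
sum of the representations $\pi(\varphi;\delta+1;\lambda^+,\mu^+)$ of $\Sp(V)$
with $\lambda\prec\lambda^+$, $\mu\prec\mu^+$ and $\mu_1^+\le L'$.

\subsection{The main statement}

Put $\Theta_N(\rho)=\Hom_{\Or(W)}(\rho,\omega[V,W])$.

\begin{theorem}\label{Main}
Let $q$ be even. For every $N\ge0$ and every even label,
\begin{equation}\label{theta}
\Theta_N\big(\rho(\varphi;\delta;\lambda,\mu)\big)\cong
\bigoplus_{\lambda\prec\lambda',\ \mu'\prec\mu}\pi(\varphi;\delta+1;\lambda',\mu'),
\end{equation}
the sum being restricted to labels of rank $N$. Consequently, for all $V$ and $W$,
\begin{equation}\label{etazeta}
\omega[V,W]\cong\bigoplus_k\bigoplus_{\rho\in\Irr\Or(W[-k])}
\eta^V(\rho)\otimes\mathcal A_k(\rho)
\cong\bigoplus_k\bigoplus_{\pi\in\Irr\Sp(V[-k])}
\mathcal B_k(\pi)\otimes\zeta^W(\pi).
\end{equation}
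\end{theorem}

The two formulas \eqref{etazeta} follow from \eqref{theta} by separating the
first part of $\lambda'$, respectively of $\mu$, and using
\begin{equation}\label{interlace}
\lambda\prec(L,\nu)\iff\nu\prec\lambda\text{ and }\lambda_1\le L.
\end{equation}

\section{Stabilization and proof of the decomposition}\label{SecProof}

Let $\mathcal K$ be the direct sum of the Grothendieck groups of the groups
$\Or(W)$, over all isometry classes of $W$, with the irreducible representations
as orthonormal basis. The operator $R=\sum_{k\ge0}R_k$ on $\mathcal K$ is
unitriangular with respect to $\dim W$. Define
\[
\veta_N=\Theta_N\circ R^{-1}.
\]
This is the counterpart of the virtual eta correspondence of \cite{K3}.

\subsection{Jacquet modules and the stable range}

The first lemma is a finite field form of Kudla's computation \cite{Ku}. The
second adapts Howe's description of the invariants \cite{H1} (compare
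\cite{NRS,K1}).

\begin{lemma}\label{Jac}
For $k\le N$ and $d=d(\tau)\le N$,
\[
R_k\Theta_N=\sum_{a=0}^k\Theta_{N-k}R_a,\qquad
R_\tau\Theta_N=\Theta_{N-d}R_{\tau^\vee}.
\]
The same identities hold with $\veta$ in place of $\Theta$.
\end{lemma}

\begin{proof}
Apply \eqref{model} to the generators of $\mathcal N_{X_k}$. A function is
invariant exactly when it is supported on those $x$ for which $L=x(X_k)$ is
totally singular and $x(X_N)\subseteq L^\perp$, and depends on the $x_j$ with
$j>k$ only modulo $L$. Thus
\[
\omega[V,W]^{\mathcal N_{X_k}}=\bigoplus_{L\text{ totally singular}}
\C[\operatorname{Surj}(X_k,L)]\otimes\omega[V[-k],L^\perp/L].
\]
The action of $\Sp(V[-k])$ is checked on generators, using
$\eps(L^\perp/L)=\eps(W)$ for the $s_j$. By Witt's theorem, the terms with
$\dim L=a$ form a representation of $\Or(W)$ parabolically induced from
$\GL_a\times\Or(W[-a])$.

For $a\le k$, the $\GL(X_k)$-invariants of $\C[\operatorname{Surj}(X_k,L)]$ are
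the constants. A cuspidal $\tau$ as above cannot occur when $a<k$, since the
space is then trivial or parabolically induced. For $a=k$ its multiplicity space
is the representation $\tau^\vee$ of $\GL(L)$. Frobenius reciprocity gives the
identities for $\Theta$. Those for $\veta$ follow because $R$ commutes with
$R_a$ and $R_{\tau^\vee}$.
\end{proof}

\begin{lemma}\label{Irred}
Let $\rho\in\Irr\Or(W)$ and $\rho'\in\Irr\Or(W')$. For large $N$, the virtual
representations $\veta_N(\rho)$ and $\veta_N(\rho')$ are irreducible
representations, and they are distinct if $\rho\ne\rho'$ in $\mathcal K$.
Moreover, as $N\to\infty$,
\begin{equation}\label{growth}
\dim\veta_N(\rho)=\frac{q^{2mN}}{|\Or(W)|}\Big(\dim\rho+
q^{-N}\sum_{h\text{ a reflection}}\operatorname{tr}\rho(h)+O(q^{-2N})\Big).
\end{equation}
\end{lemma}

\begin{proof}
Put $E=W\oplus W'$ and let $N\ge\dim E$. The matrices \eqref{model} are real, so
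\[
\Hom_{\Sp(V)}(\omega[V,W],\omega[V,W'])=\omega[V,E]^{\Sp(V)}.
\]
For a subspace $L\subseteq E$, let $1_L$ be the indicator function of
$\Hom(X_N,L)$. These functions are linearly independent, and those with $L$
totally singular span the $P$-invariants. The element $s_1\cdots s_N$ takes
$1_L$ to a non-zero multiple of $1_{L^\perp}$. So an $\Sp(V)$-invariant involves
only totally singular $L$ with $L=L^\perp$. Conversely, each such $1_L$ is fixed
by all the $s_i$.

Such an $L$ amounts to the totally singular subspaces $I=L\cap W$ and
$I'=L\cap W'$ together with an isometry $I^\perp/I\to I'^\perp/I'$. As a
representation of $\Or(W)\times\Or(W')$, the space of invariants is therefore the
sum over $a,b$ of the representations parabolically induced from
$\C[\operatorname{Isom}(W[-a],W'[-b])]$, with $\GL_a\times\GL_b$ acting
trivially. Taking the multiplicity of $\rho^\vee\otimes\rho'$ gives
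\[
\langle\Theta_N\rho,\Theta_N\rho'\rangle=\langle R\rho,R\rho'\rangle.
\]
This also holds for all smaller spaces, so
$\langle\veta_N\rho,\veta_N\rho'\rangle=\langle\rho,\rho'\rangle$.

Next,
$\dim\Theta_N(\rho)=|\Or(W)|^{-1}\sum_hq^{N\dim\ker(h-1)}\operatorname{tr}\rho(h^{-1})$,
and $R^{-1}\rho-\rho$ involves only spaces of dimension at most $2m-2$. This
proves \eqref{growth}. For large $N$, then, $\veta_N(\rho)$ has norm one and
positive dimension, and so is irreducible.
\end{proof}

\subsection{The stable label}

\begin{proposition}\label{Stable}
For each $\rho\in\Irr\Or(W)$ there is a unique even label $\Lambda=\Lambda(\rho)$
such that $\veta_N(\rho)=\pi(\Lambda^{[N]})$ for all large $N$. It has the
following properties.
\begin{enumerate}
\item $\rk\Lambda=m$ and $\dim\rho/|\Or(W)|=D(\Lambda)/(2q^{m(m-1)})$.
\item The sum of $\operatorname{tr}\rho(h)$ over all reflections $h$ is
$c(\Lambda)\dim\rho$.
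\item $\Lambda(R_k\rho)=R_k\Lambda(\rho)$ and
$\Lambda(R_\tau\rho)=R_\tau\Lambda(\rho)$, with $\Lambda(\cdot)$ extended linearly.
\item As $W$ varies, $\rho\mapsto\Lambda(\rho)$ is a bijection onto the set of
even labels.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $N_0$ so that for $N\ge N_0$ the map $\veta_N$ preserves irreducibility for
all spaces of dimension at most $2m$. Let $C$ be the length of $R\rho$. By Lemma
\ref{Jac}, whenever $N-k\ge N_0$ the representation $R_k\veta_N(\rho)$ contains
$\veta_{N-k}(\rho)$ and has length at most $C$.

Take $k=1$. By (L3), $\veta_N(\rho)=\pi(\varphi;d;\lambda^N,\mu^N)$, where
$\varphi$ and $d$ do not depend on $N$ and the pair of partitions gains one box
at each step. (As $d$ is odd, fixing $d$ fixes the label within its class.)
Next take $k=N-N_0$. Then $\lambda^{N_0}\prec\lambda^N$ and
$\mu^{N_0}\prec\mu^N$, so everything except the two first parts is eventually
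constant. If both first parts were unbounded, $R_C\veta_N(\rho)$ would have
length at least $C+1$ for large $N$. Hence exactly one is unbounded, and after
transposing it is $\lambda_1^N$. This proves existence. Uniqueness is clear.

Let $\Lambda$ have rank $n$ and rows $S,T$, with $|S|+|T|=2e$. Then
$\Lambda^{[N]}$ has rows $S\cup\{g\}$ and $T$, where $g=N-n+e$. By (L1) and
\eqref{deg},
\begin{align*}
\dim\pi(\Lambda^{[N]})&=\frac{D(\Lambda)}{2q^{e(e-1)}}\,
\frac{\prod_{j=1}^N(q^{2j}-1)}{\prod_{j=1}^g(q^{2j}-1)}
\prod_{s\in S}(q^g-q^s)\prod_{t\in T}(q^g+q^t)\\
&=\frac{D(\Lambda)}{2q^{n(n-1)}}\,q^{2nN}
\big(1+c(\Lambda)q^{-N}+O(q^{-2N})\big).
\end{align*}
Comparison with \eqref{growth} gives (1) and (2).

For fixed $k$ and large $N$, a horizontal strip may take any number $k-a\le k$ of
boxes from the long first row, independently of the other rows. Hence
\[
R_k(\Lambda^{[N]})=\sum_{a=0}^k(R_a\Lambda)^{[N-k]},\qquad
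R_\tau(\Lambda^{[N]})=(R_\tau\Lambda)^{[N-d(\tau)]}.
\]
Compare this with Lemma \ref{Jac} and separate the terms by rank. Since
$R_\tau=R_{\tau^\vee}$ on labels, we obtain (3).

The map in (4) is injective by Lemma \ref{Irred}. By (L2), the orthogonal groups
of dimension $2m$ have together as many irreducible representations as there are
even labels of rank $m$. So it is surjective, by (1).
\end{proof}

\subsection{Comparison with Lusztig's parameters}

Call the terms of $R_1\Lambda$ the \emph{children} of $\Lambda$.

\begin{lemma}\label{Rec}
Let $\Lambda,\Lambda'$ be even labels with $D(\Lambda)=D(\Lambda')$. If the
classes of their children form the same non-empty multiset, then
$[\Lambda]=[\Lambda']$.
\end{lemma}

\begin{proof}
After transposing, the labels have the same $\varphi$ and the same $\delta\ge0$.
Write them as $(\lambda,\mu)$ and $(\lambda',\mu')$.

Suppose first that $\delta>0$ or that $\mu=\mu'=\emptyset$. Then the children
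themselves agree. A pair of diagrams with two different children is their
union. A pair with only one child consists of a rectangle and an empty diagram,
and is determined by that child if it has at least three boxes. The remaining
possibilities are separated by $D$, because \eqref{deg} gives, for every integer
$\delta$,
\[
\frac{D(\delta;\emptyset,(1))}{D(\delta;(1),\emptyset)}=q^\delta,\qquad
\frac{D(\delta;(1,1),\emptyset)}{D(\delta;(2),\emptyset)}
=\frac{q(q^{\delta+1}+1)}{q^{\delta-1}+1}>1.
\]

Now let $\delta=0$. We may assume $|\lambda|\ge|\mu|$ and
$|\lambda|\ge|\lambda'|\ge|\mu'|$. If $\mu=\emptyset\ne\mu'$, every child of
$\Lambda'$ has an empty component, so $\Lambda'=((1),(1))$. This has two children
while $\Lambda$ has one, a contradiction.

There remains the case $\mu\ne\emptyset$. Then $\lambda$ is a component of a child
of $\Lambda$, hence of a child of $\Lambda'$. By its size it must be a component
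of $\Lambda'$, so we may assume $\lambda'=\lambda$. If $|\mu|=|\lambda|$, the
components of size $|\lambda|$ appearing in children form the set
$\{\lambda,\mu\}=\{\lambda,\mu'\}$, so $\mu=\mu'$. If $|\mu|<|\lambda|$, the
children with no component of size $|\lambda|$ are the $(\nu,\mu)$, respectively
the $(\nu,\mu')$, where $\nu$ is $\lambda$ with a box removed. Listing all their
components and cancelling the $\nu$ gives $\mu=\mu'$.
\end{proof}

\begin{proposition}\label{Compare}
The Lusztig class of $\rho$ is $[\Lambda(\rho)]$.
\end{proposition}

\begin{proof}
Write $\Lambda=\Lambda(\rho)$, and let $[\Lambda']$ be the Lusztig class. We use
primes for the entries of $\Lambda'$. By Proposition \ref{Stable}(1) and (L2),
for every $\rho$ we have
\begin{equation}\label{same}
\rk\Lambda=\rk\Lambda',\qquad D(\Lambda)=D(\Lambda').
\end{equation}
We argue by induction on $m$, comparing Proposition \ref{Stable}(3) with (L3).

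\smallskip\noindent{\bf Case 1:} $R_1\rho\ne0$. By induction the hypotheses of
Lemma \ref{Rec} hold, and it gives the claim.

\smallskip\noindent{\bf Case 2:} $R_\tau\rho\neq0$ for some $\tau$. Apply the
induction hypothesis to a constituent. After transposing $\Lambda'$, the labels
agree except possibly at $\tau$. The partitions $\varphi(\tau)$ and
$\varphi'(\tau)$ both arise from one partition by adding a box, or both by adding
a domino. By \eqref{val} and \eqref{same},
$n(\varphi(\tau))=n(\varphi'(\tau))$. A box in row $i$ raises $n$ by $i-1$. A
horizontal domino in row $i$ raises it by $2i-2$, and a vertical one in rows
$i,i+1$ by $2i-1$. So the added box or domino is the same.

\smallskip\noindent{\bf Case 3:} $R_1\rho$ and all $R_\tau\rho$ vanish. Then in
both labels all the partitions are empty except those attached to self-dual
$\tau$, which are staircases. Fix such a $\tau$, and let these staircases have
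$j$ and $j'$ rows. A domino can be added to a staircase with $j$ rows in exactly
two ways, which raise $n$ by $0$ and by $2j+1$. Let $\Lambda_1,\Lambda_2$ be the
labels so obtained from $\Lambda$. By Proposition \ref{Stable},
$\Lambda_i=\Lambda(\rho_i)$ for some $\rho_i$, and $R_\tau\rho_i=\rho$.

By (L3), the Lusztig class of $\rho_i$ contains a label $\Lambda_i'$ obtained
from $\Lambda'$ by adding a domino at $\tau$. Applying \eqref{same} to $\rho_i$
gives $D(\Lambda_2)/D(\Lambda_1)=D(\Lambda_2')/D(\Lambda_1')$. Up to $2$-adic
units, the left side is $q_\tau^{2j+1}$ and the right side is $1$ or
$q_\tau^{\pm(2j'+1)}$. Hence $j=j'$. Thus $\varphi=\varphi'$, and equality of
ranks gives $\delta=\pm\delta'$.
\end{proof}

Together with Proposition \ref{Stable}(2), this justifies Definition \ref{Ext}
and shows that $\rho=\rho(\Lambda(\rho))$.

\subsection{The proof of the main statement}

\begin{proof}[Proof of Theorems \ref{Main} and \ref{A}]
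Let $\Theta_N'(\rho)$ denote the right side of \eqref{theta}, where
$\rho=\rho(\Lambda)$. For large $N$ we have
\[
\Theta_N(\rho)=\veta_N(R\rho)=\sum_k\pi\big((R_k\Lambda)^{[N]}\big)=\Theta_N'(\rho),
\]
by Proposition \ref{Stable} and \eqref{interlace}. Lemma \ref{Jac} gives, for all
$N\ge1$,
\begin{equation}\label{descent}
\Theta_{N-1}(\rho)=R_1\Theta_N(\rho)-\Theta_{N-1}(R_1\rho).
\end{equation}

The operators $\Theta'_N$ satisfy the same recursion. To see this, fix $\varphi$
and $\delta$, and identify a pair $(\lambda,\mu)$ with the tensor product of the
corresponding Schur functions. Let $H=\sum_{i\ge0}h_i$ be the sum of the complete
symmetric functions, and let $\partial=h_1^\perp$. By Pieri's rule,
$\sum_N\Theta_N'=H\otimes H^\perp$, while
$R_1=\partial\otimes1+1\otimes\partial$. Now $\partial$ commutes with $H^\perp$,
and is a derivation with $\partial(H)=H$. Hence
\[
R_1(H\otimes H^\perp)=(H\otimes H^\perp)(1+R_1),
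\]
which is \eqref{descent} for $\Theta'$.

Induction on $\dim W$, and for fixed $W$ descending induction on $N$, now gives
$\Theta_N=\Theta_N'$. The summands of \eqref{theta} are pairwise distinct because
$\delta+1\ne0$. So $\omega[V,W]$ is multiplicity free.
\end{proof}

\section{The Gurevich--Howe conjectures}\label{SecRank}

In this section $q$ is arbitrary, the coefficient field is $\kk$, and
$G=\Sp(V)$. For a quadratic form $\gamma$ on an isotropic subspace $Y$, let
$e(Y,\gamma)\in\kk U_Y$ be the idempotent of the corresponding character. If
$X\supseteq Y$ is Lagrangian, then $e(Y,\gamma)$ is the sum of the $e(X,\beta)$
over all extensions $\beta$ of $\gamma$. The $U$-rank of a module $E\neq0$ is the
largest rank of a form $\beta$ with $e(X,\beta)E\ne0$.

\subsection{$U$-rank and Heisenberg subgroups}

The factorization in the next lemma is a standard tool, used in the theory of
rank over local fields \cite{H2,Li} and, for small $\dim Y$, in
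\cite{GMST,GT,GLT}. Let $J_Y$ be the pointwise stabilizer of $Y$, so that
$J_Y/\mathcal N_Y=\Sp(Y^\perp/Y)$.

\begin{lemma}\label{FJ}
Let $\gamma$ be a non-degenerate form on an isotropic subspace $Y$ of dimension
$s<N$. There is a $\kk J_Y$-module $\Omega$ with the following properties.
\begin{enumerate}
\item For a Lagrangian $X\supseteq Y$, the space $e(X,\beta)\Omega$ is a line if
$\beta$ is an extension of $\gamma$ of rank $s$, and is zero otherwise. The group
$J_Y$ is transitive on the pairs $(X,\beta)$ for which it is a line.
\item For every $\kk G$-module $E$ we have $e(Y,\gamma)E\cong\Omega\otimes M$ as
$J_Y$-modules, where $M$ is a module for $\Sp(Y^\perp/Y)$. If $M\neq0$, then
$s+\rk_U(M)$ is the largest rank of an extension $\beta$ of $\gamma$ with
$e(X,\beta)E\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $Y=X_s$. Since $J_Y$ is transitive on the Lagrangians containing $Y$,
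we may also take $X=X_N$. Put $W=(Y,\gamma)$, and let
$\Omega\subseteq\omega[V,W]$ consist of the functions supported on projections
$x\colon X\to Y$. It is stable under $J_Y\cap P$ and the $s_j$ with $j>s$, hence
under $J_Y$. The forms $\gamma\circ x$ are exactly the rank $s$ extensions of
$\gamma$, each occurring once, and the $m_a\in\mathcal N_Y$ permute them
transitively. This proves (1).

The elements $u_{y,y',c}\in\mathcal N_Y$ act on the basis vectors of $\Omega$ by
distinct characters, since $\gamma$ is non-degenerate. With the transitivity just
noted, this shows that $\Omega$ is irreducible under $\mathcal N_Y$. The algebra
$\kk\mathcal N_Y\,e(Y,\gamma)$ has dimension $q^{2s(N-s)}=(\dim\Omega)^2$, so it
is $\End(\Omega)$. This gives the factorization, with
$M=\Hom_{\mathcal N_Y}(\Omega,E)$.

The forms occurring in $\Omega\otimes M$ are the sums $\gamma\circ x+\beta'$,
where $\beta'$ is a form on $X/Y$ occurring in $M$. The decomposition
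$X=Y\oplus\ker x$ is orthogonal for such a sum, so its rank is $s$ plus the rank
of $\beta'$.
\end{proof}

\begin{corollary}\label{Odd}
If $q$ is even, no $\kk G$-module has odd $U$-rank $r<N$.
\end{corollary}

\begin{proof}
A form of rank $r$ occurring in such a module is non-degenerate on some $Y$ of
dimension $r-1$. Lemma \ref{FJ} then gives a module $M$ of $U$-rank $1$ for
$\Sp_{2n}(\F_q)$, where $n=N-r+1\ge2$. Forms of rank at most $1$ have zero polar
form, so the short root elements $u_{y,y',c}$ act trivially on $M$. Their normal
closure is the whole group. Indeed, the group is simple unless $(n,q)=(2,2)$, and
in that case the graph automorphism exchanges them with the transvections. So $M$
has $U$-rank $0$, a contradiction.
\end{proof}

\subsection{Moving Lagrangians}

Fix $r<N$, even if $q$ is even. Let $A$ be the quotient of $\kk G$ by the ideal
generated by the $e(X,\beta)$ with $\beta$ of rank greater than $r$. Its modules
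are the $\kk G$-modules of $U$-rank at most $r$.

A \emph{marked Lagrangian} is a pair $\xi=(X,\beta)$, with $X$ Lagrangian and
$\beta$ a form of rank $r$ on $X$. We write $e_\xi$ for the image of $e(X,\beta)$
in $A$, and $K$ for the radical of $\beta$. Note that $K\ne0$, because $r<N$.
Primes and subscripts on $\xi$ are carried over to $X,\beta,K$.

We shall use the following consequence of Lemma \ref{FJ}(2). If $\gamma$ is
non-degenerate on $Y$ and $\dim Y=r$, then for an $A$-module $E$ the transvections
act trivially on $M$, so all of $\Sp(Y^\perp/Y)$ does. Taking $E=A$ gives:
\begin{equation}\label{kill}
\text{an element of $\kk J_Y\,e(Y,\gamma)$ which annihilates $\Omega$ is zero in $A$.}
\end{equation}

\begin{proposition}\label{Conn}
For marked Lagrangians $\xi,\xi'$, the space $e_\xi Ae_{\xi'}$ is spanned by the
elements $ge_{\xi'}$ with $g\in G$ and $g\xi'=\xi$.
\end{proposition}

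\begin{proof}
Denote this span by $A(\xi,\xi')$. Clearly
$A(\xi,\xi_1)A(\xi_1,\xi')\subseteq A(\xi,\xi')$. Call the pair $(\xi,\xi')$
\emph{good} if $e_\xi e_{\xi'}\in A(\xi,\xi')$. Since
$e_\xi ge_{\xi'}=(e_\xi e_{g\xi'})(ge_{\xi'})$, it suffices to show that every
pair is good.

\smallskip\noindent{\bf Step 1: neighbours.} Let $v\in V$ be a vector not
orthogonal to $K$. Put $H=X\cap v^\perp$, and let $X_v$ be the Lagrangian
$H+\F_qv$. Since $H+K=X$, the form $\beta|_H$ has rank $r$. Call
$\xi_1=(X_v,\beta_1)$ a \emph{neighbour of $\xi$ in the direction $v$} if
$\beta_1$ has rank $r$ and agrees with $\beta$ on $H$. Its radical satisfies
\begin{equation}\label{rad}
K_1\not\subseteq H,
\end{equation}
because $\dim K_1=N-r$ while the radical of $\beta|_H$ has dimension $N-r-1$.

Both $(\xi,\xi_1)$ and $(\xi_1,\xi)$ are good. To see this, choose a complement
$Y\subseteq H$ to $K$ in $X$, and put $\gamma=\beta|_Y$. By Lemma \ref{FJ}(1)
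there is $g\in J_Y$ with $g\xi_1=\xi$. On $\Omega$, the operators
$e_\xi e_{\xi_1}$ and $ge_{\xi_1}$ both factor through the projection to the line
$e_{\xi_1}\Omega$ and take values in the line $e_\xi\Omega$, and the second is
non-zero. So the first is a multiple of the second, and by \eqref{kill} the same
holds in $A$. The other order is identical.

For a form $\beta_1$ on $X_v$, the product $e_\xi e(X_v,\beta_1)$ vanishes in $A$
unless $\beta_1$ agrees with $\beta$ on $H$ and has rank at most $r$, that is,
unless it defines a neighbour. Hence
\[
e_\xi e_{\xi'}=\sum_{\xi_1}(e_\xi e_{\xi_1})(e_{\xi_1}e_{\xi'}),
\]
summed over the neighbours in the direction $v$. So $(\xi,\xi')$ is good provided
that all the $(\xi_1,\xi')$ are good, for a single direction $v$. In the same way
we may replace $\xi'$ by its neighbours in a direction not orthogonal to $K'$.

\smallskip\noindent{\bf Step 2: moving closer.} We use induction on the distance
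$j=\dim X/(X\cap X')$. For $j=0$ the two idempotents are equal or orthogonal. Let
$j\ge1$. If $K\not\subseteq X'$, choose $v\in X'$ not orthogonal to $K$. Then
$X_v\cap X'=(X\cap X')+\F_qv$, so the neighbours in the direction $v$ are at
distance $j-1$ from $\xi'$, and the pair is good. The case $K'\not\subseteq X$ is
symmetric.

\smallskip\noindent{\bf Step 3: a detour.} Suppose finally that
$K,K'\subseteq X\cap X'$. As $V$ is not a union of two proper subspaces, we can
choose $v$ orthogonal to neither $K$ nor $K'$. Every vector of $X'$ is orthogonal
to $K$, so $Z=X_v\cap X'$ equals $H\cap X'$. This is a hyperplane in $X\cap X'$,
and therefore $\dim X_v/Z=j+1\ge2$.

Let $\xi_1$ be any neighbour of $\xi$ in the direction $v$. By \eqref{rad}, $K_1$
has non-zero image in $X_v/Z$. The vectors of $X_v$ orthogonal to $K'$ form a
proper subspace containing $Z$, and at least two lines of $X_v/Z$ lie outside its
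image. We can therefore choose $w\in X_v$, not orthogonal to $K'$, such that
\[
K_1\not\subseteq Z+\F_qw=X_v\cap X'_w.
\]
For each neighbour $\xi_2$ of $\xi'$ in the direction $w$, the pair
$(\xi_1,\xi_2)$ is at distance $j$ and satisfies $K_1\not\subseteq X'_w$. It is
good by Step 2. By Step 1, every $(\xi_1,\xi')$ is good, and hence so is
$(\xi,\xi')$.
\end{proof}

\subsection{Concluding Theorem \ref{B}}

Let $\xi=(X_N,\beta)$, and let $W=X_N/K$ carry the induced form. The
$G$-orbits of marked Lagrangians correspond in this way to the isometry classes
of non-degenerate spaces of dimension $r$.

By \eqref{model}, $\omega[V,W]$ is an $A$-module, and $Q\circ x$ has rank $r$ only
if $x$ is surjective. So $\omega[V,W]$ is killed by $e_{\xi'}$ unless $\xi'$ is
conjugate to $\xi$. Moreover $e_\xi\omega[V,W]$ is the space of functions on
$\operatorname{Isom}(X_N/K,W)=\Or(W)$.

\begin{proposition}\label{Corner}
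If $(N,q)\ne(3,2)$, then $e_\xi Ae_\xi\cong\kk\Or(W)$, and this algebra acts on
$e_\xi\omega[V,W]$ by right translations.
\end{proposition}

\begin{proof}
Let $\Gamma\subseteq\GL(X_N)$ be the stabilizer of $\beta$. It maps onto $\Or(W)$
with kernel $\Gamma_0=\Hom(W,K)\rtimes\GL(K)$. The group $U_{X_N}$ acts on $e_\xi$
by scalars. So by Proposition \ref{Conn}, the elements
\[
\bar a=\chi(\det a)^rm_ae_\xi\qquad(a\in\Gamma)
\]
span $e_\xi Ae_\xi$. The map $a\mapsto\bar a$ is multiplicative, and $\bar a$ acts
on $e_\xi\omega[V,W]$ by right translation. As the regular representation of
$\kk\Or(W)$ is faithful, it remains to prove that $\bar a=e_\xi$ for
$a\in\Gamma_0$.

Suppose $a\in\Gamma_0$ fixes a complement $Y$ of $K$ pointwise. Then $m_a\in J_Y$
acts on the line $e_\xi\Omega$ by a scalar. By \eqref{kill}, $\bar a$ is a
multiple of $e_\xi$, and its action on $\omega[V,W]$ shows that $\bar a=e_\xi$.
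These elements generate the normal closure of $\GL(K)$ in $\Gamma_0$. That is all
of $\Gamma_0$ unless $\GL(K)$ is trivial, since otherwise $K$ is a non-trivial
irreducible $\GL(K)$-module.

We are left with $q=2$ and $K=\F_2k$. Then $r=N-1\ne2$, and $\Gamma_0\cong W$
consists of the maps $a_w(z)=z+B(z+K,w)k$. The vectors $w$ with $Q(w)\ne0$ span
$W$. (If they lay in a hyperplane, $Q$ would be a product of two affine
functions, forcing $r=2$.) So we may assume $Q(w)\neq0$.

Let $v$ be the vector in the span of the $y_i^*$ with
$\langle v,z\rangle=B(z+K,w)$ for $z\in X_N$. Then $m_{a_w}=u_{k,v,1}$. This lies
in $U_{X'}$, where $X'=H+\F_2v$ and $H=X_N\cap v^\perp$. Hence
\[
m_{a_w}e_\xi=\sum_{\beta'}\psi(B_{\beta'}(k,v))\,e(X',\beta')e_\xi,
\]
where only forms $\beta'$ of rank at most $r$ that agree with $\beta$ on $H$
contribute. Suppose $B_{\beta'}(k,v)\ne0$ for such a form. Then $k,v$ span a
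non-degenerate plane for $\beta'$, whose orthogonal complement is isometric to
$H/K=w^\perp$. Since $Q(w)\ne0$, the form on $w^\perp$ has rank $r-1$. So
$\beta'$ has rank $r+1$, a contradiction. All the coefficients are therefore $1$,
and $m_{a_w}e_\xi=e_\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
For $q$ even and $r$ odd, both sets in (2) are empty, by Corollary \ref{Odd}.
Otherwise let $A$ be as above. If an irreducible $A$-module is killed by neither
$e_\xi$ nor $e_{\xi'}$, then $e_\xi Ae_{\xi'}\ne0$, so $\xi$ and $\xi'$ are
conjugate by Proposition \ref{Conn}. Thus an irreducible module of $U$-rank $r$
determines a single space $W$.

The functor $E\mapsto e_\xi E$ is exact. It induces a bijection from the
irreducible $A$-modules which it does not kill to the irreducible
$e_\xi Ae_\xi$-modules \cite[\S6.2]{Gr}. By Proposition \ref{Corner}, the latter
are the irreducible $\kk\Or(W)$-modules, and
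\[
e_\xi\Hom_{\Or(W)}(\rho,\omega[V,W])=\Hom_{\Or(W)}(\rho,\kk[\Or(W)])\cong\rho^\vee.
\]
So there is exactly one composition factor $\eta(\rho)$ of $U$-rank $r$, and it
is characterized by $e_\xi\eta(\rho)\cong\rho^\vee$. This proves (2).

By \eqref{model} we always have $\rk_U\le\min(N,\rk_\otimes)$. If
$\rk_U(\pi)<N$, then (2) gives $\rk_\otimes(\pi)\le\rk_U(\pi)$. This proves (1).

Finally let $G=\Sp_6(\F_2)$ and $\kk=\C$. Let $W$ be the anisotropic plane, so
that $\Or(W)=\GL_2(\F_2)$, and put $E=\Theta_3(\operatorname{sgn})$. A map
$X_3\to W$ that is not surjective is fixed by a reflection. So $E$ has a basis
indexed by the seven orbits of surjections. The corresponding forms are the
$\beta_k$, for $0\neq k\in X_3$, where $\beta_k$ equals $1$ exactly outside
$\{0,k\}$.

The forms occurring in $\bigwedge^2E$ are the $\beta_k+\beta_{k'}$ with $k\ne k'$,
that is, the indicator functions of the sets $\{k,k'\}$. These are the $21$ split
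forms of rank $2$. Each occurs once, and they form one $\GL_3(\F_2)$-orbit. Hence
$\bigwedge^2E$ is irreducible, of dimension $21$ and $U$-rank $2<3$. If its
tensor rank were $2$, it would occur in $\omega[V,W']$ with $W'$ the split plane.
That is the permutation representation on $V$, whose constituents have dimensions
$1,1,27,35$. So both (1) and (2) fail.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
The modular character $\psi$ is understood to be the reduction of the ordinary
one. The idempotents $e(X,\beta)$ are $\ell$-integral, so they commute with
reduction modulo $\ell$. Applying $e_\xi$ to a reduction of $\eta(\rho)$ therefore
gives a reduction of $\rho^\vee$, and applying $e_{\xi'}$ gives zero if $\xi'$ is
not conjugate to $\xi$. Both claims follow from exactness and
$e_\xi\eta(\varrho)\cong\varrho^\vee$.
\end{proof}

For even $q$ and $\kk=\C$, the map $\eta$ of Theorem \ref{B} is the map $\eta^V$
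of Section \ref{SecStat}. Indeed, by \eqref{etazeta} every other constituent of
$\Theta_N(\rho)$ already occurs for a smaller space $W[-k]$. The two theorems
together compute both ranks from the label.

\begin{corollary}
Let $q$ be even, and let $\pi=\pi(\varphi;d;\lambda,\mu)$ be a complex
irreducible representation of $\Sp_{2N}(\F_q)$. Then
\[
\rk_\otimes(\pi)=2N+1-\max(2\lambda_1+d,\ 2\mu_1-d).
\]
If $(N,q)\ne(3,2)$, then $\rk_U(\pi)$ is the minimum of this number and $N$.
\end{corollary}

\begin{proof}
By \eqref{theta}, the partner of $\pi$ of least rank with defect $d-1$ is obtained
by deleting the first part of $\lambda$. It has rank $N-\lambda_1-(d-1)/2$. The
same computation for the transposed label gives the other term.
\end{proof}

\appendix
\section{Dictionary with the notation for odd $q$}

In terms of rows, the passage from $\Lambda$ to $\Lambda^{[N]}$ appends the entry
$N-\rk\Lambda+(a+b)/2$ to $S$. This is the coordinate called $N'_\rho$ in
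\cite[\S3.2]{K3} for even-dimensional $W$. Our inequality $L\ge\lambda_1$ says
that it exceeds the other entries of $S$, which is Kriz's condition of
constructibility. The bound $\lambda_1^+\le L$ in the definition of
$\mathcal A_k$ is the truncation by which she resolves her alternating sums in
\cite[\S6]{K3}.

Kriz uses unordered symbols and an extension sign that selects the row to be
altered. Like Pan \cite{P1}, we absorb that sign into an ordering of the rows,
here fixed by Definition \ref{Ext}. Pan also orders the rows of odd symbols, by
requiring defect $1$ modulo $4$. This accounts for his separate rules for split
and non-split spaces, which correspond to $\delta\equiv0$ and $\delta\equiv2$
modulo $4$ in \eqref{theta}. The data attached to the eigenvalue $-1$ for odd $q$
have no counterpart in characteristic $2$.

\begin{thebibliography}{GMST}

\bibitem[AM]{AM} J. Adams and A. Moy, \emph{Unipotent representations and
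reductive dual pairs over finite fields}, Trans. Amer. Math. Soc. 340 (1993).

\bibitem[Au]{Au} A.-M. Aubert, \emph{The theta correspondence over finite
fields}, arXiv:2603.25658.

\bibitem[AMR]{AMR} A.-M. Aubert, J. Michel and R. Rouquier, \emph{Correspondance
de Howe pour les groupes r\'eductifs sur les corps finis}, Duke Math. J. 83 (1996).

\bibitem[DM]{DM} F. Digne and J. Michel, \emph{Representations of finite groups
of Lie type}, Cambridge Univ. Press, 1991.

\bibitem[GM]{GM} M. Geck and G. Malle, \emph{The character theory of finite
groups of Lie type: a guided tour}, Cambridge Univ. Press, 2020.

\bibitem[Gr]{Gr} J. A. Green, \emph{Polynomial representations of $\GL_n$},
Lecture Notes in Math. 830, Springer, 1980.

\bibitem[GLT]{GLT} R. M. Guralnick, M. Larsen and P. H. Tiep, \emph{Character
levels and character bounds. II}, arXiv:1904.08070.

\bibitem[GMST]{GMST} R. M. Guralnick, K. Magaard, J. Saxl and P. H. Tiep,
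\emph{Cross characteristic representations of symplectic and unitary groups},
J. Algebra 257 (2002), 291--347.

\bibitem[GT]{GT} R. M. Guralnick and P. H. Tiep, \emph{Cross characteristic
representations of even characteristic symplectic groups}, Trans. Amer. Math.
Soc. 356 (2004), 4969--5023.

\bibitem[GHa]{GHa} S. Gurevich and R. Hadani, \emph{The Weil representation in
characteristic two}, arXiv:0808.1664.

\bibitem[GH1]{GH1} S. Gurevich and R. Howe, \emph{Small representations of finite
classical groups}, arXiv:1609.01276.

\bibitem[GH2]{GH2} S. Gurevich and R. Howe, \emph{Rank and duality in
representation theory}, arXiv:2105.11027.

\bibitem[H1]{H1} R. Howe, \emph{Invariant theory and duality for classical groups
over finite fields, with applications to their singular representation theory},
preprint, 1973.

\bibitem[H2]{H2} R. Howe, \emph{On a notion of rank for unitary representations
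of the classical groups}, in: Harmonic analysis and group representations,
Liguori, 1982.

\bibitem[IT]{IT} N. Imai and T. Tsushima, \emph{Geometric construction of
Heisenberg--Weil representations for finite unitary groups and Howe
correspondences}, Eur. J. Math. 9 (2023).

\bibitem[K1]{K1} S. Kriz, \emph{Howe duality over finite fields I: The two stable
ranges}, arXiv:2412.15346.

\bibitem[K2]{K2} S. Kriz, \emph{Howe duality over finite fields II: Explicit
stable computation}, arXiv:2506.22983.

\bibitem[K3]{K3} S. Kriz, \emph{Howe duality over finite fields III: Full
computation and the Gurevich--Howe conjectures}, arXiv:2506.22986.

\bibitem[Ku]{Ku} S. S. Kudla, \emph{On the local theta-correspondence}, Invent.
Math. 83 (1986).

\bibitem[Li]{Li} J.-S. Li, \emph{On the classification of irreducible low rank
unitary representations of classical groups}, Compositio Math. 71 (1989).

\bibitem[Lu]{Lu} G. Lusztig, \emph{Irreducible representations of finite
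classical groups}, Invent. Math. 43 (1977).

\bibitem[MQZ]{MQZ} J.-J. Ma, C. Qiu and J. Zou, \emph{Generic Hecke algebra and
theta correspondence over finite fields}, arXiv:2208.00431.

\bibitem[NRS]{NRS} G. Nebe, E. M. Rains and N. J. A. Sloane, \emph{Self-dual
codes and invariant theory}, Springer, 2006.

\bibitem[P1]{P1} S.-Y. Pan, \emph{Howe correspondence of unipotent characters for
a finite symplectic/even-orthogonal dual pair}, arXiv:1901.00623.

\bibitem[P2]{P2} S.-Y. Pan, \emph{Lusztig correspondence and Howe correspondence
for finite reductive dual pairs}, arXiv:1906.01158.

\bibitem[T]{T} P. H. Tiep, \emph{Dual pairs of finite classical groups in cross
characteristic}, in: Character theory of finite groups, Contemp. Math. 524,
Amer. Math. Soc., 2010.

\end{thebibliography}

\end{document}
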